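\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\ra{\rightarrow}
\def\bra{\langle}
\def\ket{\rangle}
\def\eps{\epsilon}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\gg{{\mathfrak g}}
\def\gh{{\mathfrak h}}
\def\gk{{\mathfrak k}}
\def\gp{{\mathfrak p}}
\def\ch{\operatorname{ch}}

\begin{document}
\pagestyle{plain}

\title{Invariant theory and the truncation curves of $\cW_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal two-parameter vertex algebras $\cW(c,\lambda)$ and $\cW^{\rm ev}(c,\lambda)$, of types $\cW(2,3,4,\dots)$ and $\cW(2,4,6,\dots)$, acquire ideals along certain plane curves. It has been expected that the resulting simple one-parameter quotients are exactly the $Y$-algebras of Gaiotto and Rap\v{c}\'ak. We prove this for both algebras. We also find the order of vanishing of the Shapovalov determinant, in every weight, along each of these curves other than that of the Virasoro algebra. The proof uses Weyl's fundamental theorems to replace the universal algebra, in a bounded range of weights, by a coset of large finite rank.
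\end{abstract}

\keywords{invariant theory; vertex algebra; $\cW$-algebra; coset construction; Shapovalov determinant; truncation curve}
\maketitle
\tableofcontents

\section{Introduction}

Let $\cW$ be a vertex algebra whose structure constants are polynomials in two parameters, and which is simple for generic values of them. An irreducible curve in the parameter plane is a {\it truncation curve} if $\cW$ has a nontrivial ideal along it. The basic examples are the algebra $\cW(c,\lambda)$ of type $\cW(2,3,4,\dots)$, constructed by Linshaw \cite{LII}, and the even spin algebra $\cW^{\rm ev}(c,\lambda)$ of type $\cW(2,4,6,\dots)$, constructed by Kanade and Linshaw \cite{KL}. Both were predicted in physics \cite{GG}\cite{CGKV}. Under mild hypotheses, every vertex algebra of type $\cW(2,3,\dots,N)$ or $\cW(2,4,\dots,2N)$ is a quotient of one of them. Finding all truncation curves therefore amounts to classifying the algebras of these types that exist for generic central charge, a problem which was first attacked for small $N$ by solving Jacobi identities \cite{KW}.

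The known truncation curves come from the $Y$-algebras of Gaiotto and Rap\v{c}\'ak \cite{GR}. These include the principal $\cW$-algebras of classical type, or their $\Z_2$-orbifolds, and many cosets. Creutzig and Linshaw \cite{CLII}\cite{CLIII} computed their curves and proved the triality isomorphisms among them. In suitable homogeneous coordinates, with $\eps_1+\eps_2+\eps_3=0$, the curves are the lines
\begin{equation}\label{lattice}
u=N_1\eps_1+N_2\eps_2+N_3\eps_3,\qquad N_1,N_2,N_3\in\Z.
\end{equation}
Computations in low weight led Proch\'azka \cite{PI}\cite{PIII} to this pattern, and the list is expected to be complete; see for example \cite{CKL}. For $\cW(c,\lambda)$, completeness is also what one predicts from the plane partition modules of the toroidal algebra and affine Yangian of $\mathfrak{gl}_1$ \cite{FJMM}\cite{PII}. For $\cW^{\rm ev}(c,\lambda)$ we know of no comparable model, and to our knowledge the question has remained open.

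In this paper we prove that both lists are complete. Theorem \ref{main} states that along any truncation curve on which $c$ is nonconstant, the simple quotient is a $Y$-algebra. The same theorem gives a Kac determinant formula. Each line (\ref{lattice}) can be brought by a permutation to the form $u=p\eps_1+t\eps_3$ with $p\geq t\geq0$. Apart from the case of the Virasoro algebra, the order of vanishing of the weight $w$ determinant along the corresponding curve is the coefficient of $q^w$ in $\chi(q)F_{p,t}(q)$. Here $\chi$ is the character of the universal algebra, and $F_{p,t}$ is an explicit alternating sum of hook products. As a consequence, we determine the individual points $(c,\lambda)$ at which the universal algebra is simple, outside finitely many central charges. For $\cW(c,\lambda)$ the excluded values are $0$ and $-2$. For $\cW^{\rm ev}(c,\lambda)$ we do not identify the finite set.

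Our method comes from Linshaw's study \cite{LI} of the invariant subalgebra $\cH(n)^{O(n)}$ of the Heisenberg vertex algebra. There, Weyl's first and second fundamental theorems show that $\cH(n)^{O(n)}$ agrees with a freely generated algebra of type $\cW(2,4,6,\dots)$ below weight $n^2+3n+2$, and affine vertex algebras are treated as deformations of Heisenberg algebras. In \cite{LI} the rank is fixed, and the interest lies in the first relation. We fix the weight and let the rank grow, so that there are no relations at all. The universal determinant then becomes the determinant of a coset of finite rank, and the multiplicities needed to evaluate it are given by invariant theory.

First, we consider the diagonal coset of $V^k(\gg)\otimes L_1(\gg)$, for $\gg=\mathfrak{sl}_n$ or $\mathfrak{so}_n$. When the shifted level is not a nonpositive rational number, this coset is an orthogonal direct summand. Its determinant can then be read off from the formula of Gorelik and Kac \cite{GK} for $V^k(\gg)$. For the Virasoro algebra, locating zeros of the Kac determinant by a diagonal coset is a classical idea; see \cite{KR}. Next, we show that up to triality, all but finitely many curves meet infinitely many of these cosets at such levels. The curves that escape this argument and have nonconstant $c$ are families of free field orbifolds, one of which is $\cH(n)^{O(n)}$. We rule them out using Weyl's theorems once more.

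\section{Vertex algebras}

We use the conventions of \cite{FBZ}, and allow coefficients in a commutative $\C$-algebra $R$. Our vertex algebras $\cA=\bigoplus_{j\geq0}\cA[j]$ have a conformal vector $L$, weight spaces which are free of finite rank, $\cA[0]=R$, and $L_1\cA[1]=0$. Such an algebra has a unique invariant symmetric bilinear form with $\bra 1,1\ket=1$ \cite{Li}. Homomorphisms that preserve $L$ preserve this form. Over a field, its radical is the maximal proper ideal.

Let $\cO=\C[[\tau]]$. If $\cA$ is defined over $\cO$, we write $\bar\cA=\cA/\tau\cA$. We let $\delta_w(\cA)$ be the order of vanishing of the Gram determinant on $\cA[w]$. This is the length of the cokernel of $\cA[w]\ra\cA[w]^*$.

Let $\gg$ be a simply laced simple Lie algebra, with $(\alpha,\alpha)=2$ for all roots. We denote by $V^k(\gg)$ the universal affine vertex algebra, by $L_1(\gg)$ the simple one at level $1$, and we put $\kappa=k+h^\vee$. The character $U$ of $V^k(\gg)$ as a graded $\gg$-module is independent of $k$. For any integral weight $\mu$, let $X_\mu$ be the virtual character given by Weyl's formula. It vanishes unless $\mu+\rho$ is regular. The following is the determinant formula for vacuum modules, written in terms of lengths.

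\begin{thm}\label{gk} (Gorelik-Kac \cite{GK}) Let $\kappa_0\neq0$, and consider $V^k(\gg)$ over $\cO$ with $\kappa=\kappa_0+\tau$. Let $Q$ be the cokernel of the map from $V^k(\gg)$ to its graded dual defined by the invariant form. As a graded $\gg$-module over $\C$,
$$\ch Q=U\cdot\sum_{(r,m,\alpha)}q^{rm}X_{r\alpha}.$$
The sum runs over integers $r,m\geq1$ and roots $\alpha$ satisfying
\begin{equation}\label{kk} m\kappa_0=(\rho,\alpha)+r.\end{equation}
\end{thm}

Let $\cW^\ell(\gg)$ be the universal principal $\cW$-algebra, and put $\psi=\ell+h^\vee$. For a module $M$ over the affine algebra, $M^{\gg[z]}$ denotes the subspace killed by all nonnegative modes.

\begin{thm}\label{acl} (Arakawa-Creutzig-Linshaw \cite{ACL}) If $\kappa\notin\Q_{\leq0}$ and $\psi=\kappa/(\kappa+1)$, then $(V^k(\gg)\otimes L_1(\gg))^{\gg[z]}\cong\cW^\ell(\gg)$ as conformal vertex algebras.
\end{thm}

We also need some standard facts about the Miura map for $\psi\neq0$; see \cite{A} and Chapter 15 of \cite{FBZ}. It embeds $\cW^\ell(\gg)$ in the Heisenberg algebra $\pi$ of a Cartan subalgebra $\gh$, with form $\psi(\ ,\ )$. The image is killed by the screening operators attached to the simple roots. Let $\sigma:\pi\ra Sym(\gh)$ be the map which sets all derivatives of the generators to zero. Then $\sigma$ identifies $\cW^\ell(\gg)/C_2$ with the ring of Weyl group invariants, where $C_2$ is the span of the products $a_{(-2)}b$. Finally, $\cW^\ell(\gg)$ is freely generated, uniformly in $\ell$, by fields whose weights are the degrees of the basic invariants.

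\section{The algebras $\cW(c,\lambda)$ and $\cW^{\rm ev}(c,\lambda)$}

We treat the two algebras together. In {\it case A}, $\cW=\cW(c,\lambda)$, $d=3$, and $S=\{2,3,4,\dots\}$. In {\it case E}, $\cW=\cW^{\rm ev}(c,\lambda)$, $d=4$, and $S=\{2,4,6,\dots\}$. By \cite{LII} and \cite{KL}, $\cW$ is defined over $\C[c,\lambda]$ and is freely generated by one field of each weight in $S$. Its character is therefore
$$\chi(q)=\prod_{i\in S}\ \prod_{j\geq i}(1-q^j)^{-1}.$$
As a vertex algebra, $\cW$ is generated by $L$, of central charge $c$, and a primary field $W$ of weight $d$.

Let $D_w\in\C[c,\lambda]$ be the Gram determinant on $\cW[w]$, and let $\eta=\bra W,W\ket$. In case A, $\eta$ is a nonzero multiple of $c$. Put $\beta=c$ in case A, and $\beta=c(5c+22)$ in case E. The form on the Virasoro part of $\cW[d]$ is nondegenerate exactly when $\beta\neq0$. By $\cW$ {\it along} an irreducible curve we mean its base change to an algebraic closure of the function field of the curve. This is simple if and only if no $D_w$ vanishes identically on the curve.

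Let $P$ be the projective plane with coordinates $(u:\eps_1:\eps_2:\eps_3)$, where $\eps_1+\eps_2+\eps_3=0$. The group $S_3$ acts by permuting the $\eps_i$. Define
\begin{equation}\label{cc}
c=\prod_{i=1}^3\frac{u-\eps_i}{\eps_i}\ \ \text{in case A},\qquad
c=\frac12\prod_{i=1}^3\frac{u+\eps_i}{\eps_i}\ \ \text{in case E}.
\end{equation}
We call the lines (\ref{lattice}) {\it lattice lines}, and write $\ell_{p,t}$ for the line $u=p\eps_1+t\eps_3$. Every lattice line is conjugate under $S_3$ to some $\ell_{p,t}$ with $p\geq t\geq0$. On $\ell_{0,0}$, $\ell_{1,0}$, $\ell_{1,1}$ the function $c$ is constant. Its values are $-1,0,-2$ in case A, and $\frac12,1,0$ in case E. For $p\geq2$ it is nonconstant on $\ell_{p,t}$, since it has a pole where $\eps_3=0$. The {\it Virasoro line} is $\ell_{2,0}$ in case A and $\ell_{3,1}$ in case E.

The following notation will be used throughout. In case E, $n$ is always even.
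$$\begin{array}{c|c|c|c|c|c}
&\gg_n&h^\vee&\bar n&K_n&\gp_n\\ \hline
\text{A}&\mathfrak{sl}_n&n&n&GL_n&\C^n\oplus(\C^n)^*\\
\text{E}&\mathfrak{so}_n&n-2&n-1&O(n)&\C^n
\end{array}$$
If $\gk_n$ is the Lie algebra of $K_n$, then $\gg_{n+1}=\gk_n\oplus\gp_n$. Define lines
$$\Lambda_n:\ u=\bar n\eps_3,\qquad\qquad\Lambda'_n:\ u=\eps_1-\bar n\eps_3.$$
On each of them we use the coordinate $\kappa=\eps_1/\eps_3$, and we put $k=\kappa-h^\vee$.

The next theorem collects the known truncation curves and their triality. Case A is from \cite{LII}\cite{CLII}. Case E is from \cite{KL}\cite{CLIII}, written in the symmetric coordinates of \cite{PIII}.

\begin{thm}\label{known} There is a dominant, $S_3$-invariant rational map $\Phi=(c,\lambda):P\dashrightarrow\C^2$, with $c$ given by (\ref{cc}), which has the following properties.
\begin{enumerate}[(1)]
\item The $Y$-algebras with nonconstant central charge are attached to the lines $\ell_{p,t}$ with $p\geq t\geq0$ and $p\geq2$. The Virasoro line gives the Virasoro algebra, and $\Phi$ is defined at the general point of each of the others. Whenever $\Phi$ is so defined, the $Y$-algebra is the simple quotient of $\cW$ along the closure $Z_{p,t}$ of $\Phi(\ell_{p,t})$.
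\item For large $n$, the simple quotient along $\Lambda_n$ is
$$(V^k(\gg_n)\otimes L_1(\gg_n))^{\gg_n[z]}\cong\cW^\ell(\gg_n),\qquad\psi=-\eps_1/\eps_2,$$
in case A, and the $\Z_2$-orbifold of this algebra in case E.
\item For large $n$, the simple quotient along $\Lambda'_n$ is the $K_n$-invariant part of $V^k(\gg_{n+1})^{\gk_n[z]}$.
\end{enumerate}
\end{thm}

In case A,
\begin{equation}\label{lam}\lambda=\prod_{i=1}^3\frac{\eps_i}{u-2\eps_i}.\end{equation}
In case E the formula for $\lambda$ is long, and we will not need it. To compare with \cite{CLIII}, the family called $2B$ there, with parameters $(\psi,n,m)$, corresponds to $\eps=(2\psi-1,-2\psi,1)$ and $u=2m\eps_1+2n\eps_3$. The other parities come from the half-integer shifts of $n$ and $m$ given in that paper.

A family of algebras can agree with $\cW$ generically and still differ from it at a special point. The next lemma says when this does not happen.

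\begin{lemma}\label{compare} Let $w\geq d$, and let $\phi:\C[c,\lambda]\ra\cO$ be a homomorphism such that $\phi(\beta\eta)$ is a unit. Let $\cA$ be a vertex algebra over $\cO$. Suppose that there is a conformal homomorphism $\cW\otimes_\phi\cO\ra\cA$ after extending scalars to an algebraic closure of $\C((\tau))$, and that:
\begin{enumerate}[(i)]
\item $\cA[j]$ and $\cW[j]$ have the same rank for $j\leq w$;
\item the subalgebra of $\bar\cA$ generated in weights at most $d$ contains $\bar\cA[j]$ for $j\leq w$;
\item $\delta_d(\cA)=0$.
\end{enumerate}
Then $\phi(D_w)$ vanishes to order exactly $\delta_w(\cA)$.
\end{lemma}

\begin{proof} Since $\phi(\beta)$ is a unit, the Virasoro part of $\cA[d]$ is an orthogonal direct summand. By (i) its complement has rank one, with generator $W_0$, and $\bra W_0,W_0\ket$ is a unit by (iii). The image of $W$ is primary, so it equals $\gamma W_0$ for some scalar $\gamma$. We have $\gamma^2\bra W_0,W_0\ket=\phi(\eta)$. Every unit of $\cO$ has a square root in $\cO$, so $\gamma$ is a unit of $\cO$.

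It follows that the homomorphism is defined over $\cO$, and that its image contains $\cA[j]$ for $j\leq d$. By (ii) and Nakayama's lemma it is surjective in weight $w$, and by (i) it is bijective there. It preserves the forms, which proves the claim. \end{proof}

\section{Invariant theory in large rank}

In this section $w$ is fixed and $n$ is large compared with $w$. Let $\cH(\gp_n)$ be the Heisenberg algebra of $\gp_n$ with its invariant form. In case E, the first lemma is contained in Section 4 of \cite{LI}.

\begin{lemma}\label{boson} The algebra $\cH(\gp_n)^{K_n}$ has a nondegenerate invariant form, and it is generated in weights at most $d$. Its character agrees with $\chi$ modulo $q^{w+1}$.\end{lemma}

\begin{proof} The form is nondegenerate because $K_n$ is reductive. Let $\alpha^i,\bar\alpha^i$, $1\leq i\leq n$, be generators with $\alpha^i(z)\bar\alpha^j(z')\sim\delta_{ij}(z-z')^{-2}$, where $\bar\alpha^i=\alpha^i$ in case E. By Weyl's first fundamental theorem \cite{W}, the invariant algebra is strongly generated by
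$$\omega_{a,b}=\sum_{i=1}^n:\partial^a\alpha^i\,\partial^b\bar\alpha^i:.$$
By the second fundamental theorem, the classical relations among these have degree greater than $n$, apart from $\omega_{a,b}=\omega_{b,a}$ in case E. The span of the $\omega_{a,b}$ has character $\sum_{i\in S}q^i/(1-q)$, so the last claim follows.

Modulo derivatives of quadratics, $\omega_{a,b}\equiv(-1)^a\omega_{0,a+b}$. In case E this is zero if $a+b$ is odd. Wick's theorem gives, in cases A and E respectively,
\begin{align*}
(\omega_{0,1})_{(1)}\omega_{0,j}&=-2\omega_{1,j}+(j+1)\omega_{0,j+1}\equiv(j+3)\omega_{0,j+1},\\
(\omega_{0,2})_{(1)}\omega_{0,2j}&=4\omega_{2,2j}+(4j+4)\omega_{0,2j+2}\equiv(4j+8)\omega_{0,2j+2}.
\end{align*}
By induction on weight, all $\omega_{a,b}$ lie in the subalgebra generated by $\omega_{0,0}$ and $\omega_{0,d-2}$. \end{proof}

We need the fermionic version for all isotypic components. For a partition $\mu$ with transpose $\mu'$ and hook lengths $h(x)$, define
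\begin{equation}\label{fmu}
f_\mu=s_{\mu'}(q^{1/2},q^{3/2},q^{5/2},\dots)=\frac{q^{\frac12\sum_i\mu_i^2}}{\prod_{x\in\mu}(1-q^{h(x)})}.
\end{equation}
The second equality is the principal specialization of a Schur function \cite{M}. For a virtual character $X$ of $\gg_n$, let $B(X)\in\Z[[q]]$ be the graded multiplicity of the trivial representation in $X\cdot\ch L_1(\gg_n)$. In case E, let $[\mu]$ be the character of the traceless tensors of shape $\mu$. In case A, let $[\mu;\nu]$ be that of the traceless mixed tensors with covariant shape $\mu$ and contravariant shape $\nu$.

\begin{lemma}\label{fermion} Let $\mu,\nu$ have size at most $2w$. Modulo $q^{w+1}$, we have $B([\mu;\nu])\equiv\chi f_\mu f_\nu$ in case A if $|\mu|=|\nu|$, and $B([\mu])\equiv\chi f_\mu$ in case E if $|\mu|$ is even.\end{lemma}

\begin{proof} Let $E$ be a graded vector space with one basis vector in each weight $\frac12,\frac32,\dots$. In case E, $L_1(\gg_n)$ is the even part of $\bigwedge(\C^n\otimes E)$. Only exterior degrees at most $2w$ are relevant. In these degrees, Weyl's theorems say that a tensor is uniquely a sum of products of traceless tensors with copies of the invariant pairing \cite{W}\cite{H}. Hence the multiplicity space of $[\mu]$ is $S_{\mu'}(E)\otimes Sym(\bigwedge^2E)$, where $S_{\mu'}$ is the Schur functor. The second factor has character $\chi$. For large $n$, the representations of $O(n)$ that occur remain irreducible and distinct under $\mathfrak{so}_n$. They are self-dual, so the claim follows.

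In case A, the charge zero part of $\bigwedge(\C^n\otimes E\oplus(\C^n)^*\otimes E)$ is the tensor product of $L_1(\gg_n)$ with a rank one Heisenberg algebra. In the same way, the multiplicity space of $[\mu;\nu]$ is $S_{\mu'}(E)\otimes S_{\nu'}(E)\otimes Sym(E\otimes E)$. The last factor has character $\chi\cdot\prod_{j\geq1}(1-q^j)^{-1}$. Dividing by the Heisenberg character gives the result, since passing to the dual interchanges $\mu$ and $\nu$. \end{proof}

\begin{lemma}\label{generation} For every $\psi\neq0$, $\cW^\ell(\gg_n)$ satisfies conditions (i) and (ii) of Lemma \ref{compare}. If $\psi=1$, its form is nondegenerate in weights at most $w$.\end{lemma}

\begin{proof} In degrees less than $n/2$, the basic invariants are the power sums $P_i$ with $i\in S$. This gives (i). For homogeneous $a,b\in\pi$ we have
\begin{equation}\label{symbol}\sigma(a_{(1)}b)=\psi\,(d\sigma(a),d\sigma(b)).\end{equation}
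Indeed, a term of $a_{(1)}b$ with $r\geq1$ contractions has at most $\text{wt}(a)+\text{wt}(b)-2r$ factors. It can survive $\sigma$ only if $r=1$ and it comes from monomials without derivatives.

Let $\cA'$ be the subalgebra generated in weights at most $d$. Then $\sigma(\cA')$ is a ring which contains $P_2$ and $P_d$ and is closed under the operation (\ref{symbol}). In cases A and E respectively,
$$(dP_3,dP_i)=3i\big(P_{i+1}-\tfrac1nP_2P_{i-1}\big),\qquad(dP_4,dP_i)=4i\,P_{i+2}.$$
So $\sigma(\cA')$ contains every $P_i$ with $i\in S$, and $\cA'$ maps onto $\cW^\ell(\gg_n)/C_2$ in weights at most $w$. Each weight space of $C_2$ is spanned by products of elements of smaller weight. Thus (ii) follows by induction on weight.

If $\psi=1$, then $\pi$ is a conformal subalgebra of the lattice algebra $L_1(\gg_n)$, and the Miura map preserves $L$. The screening operators become the Chevalley generators for the negative simple roots. A vector of $\gh$-weight zero which is killed by all of them is invariant, so $\cW^\ell(\gg_n)\subset L_1(\gg_n)^{\gg_n}$, as in \cite{FKRW}. By Lemma \ref{fermion} for empty partitions, equality holds in weights at most $w$. The form on $L_1(\gg_n)^{\gg_n}$ is nondegenerate by complete reducibility. \end{proof}

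\section{The determinant of the diagonal coset}

Fix $\kappa_0\notin\Q_{\leq0}$, and let $\kappa=\kappa_0+\tau$. Write $\gg=\gg_n$, and define the vertex algebra
$$\cA_{n,\kappa_0}=(V^k(\gg)\otimes L_1(\gg))^{\gg[z]}$$
over $\cO$. Consider the category of graded $\cO$-modules $M$ with a compatible action of the affine algebra at level $k+1$. We require that the grading be bounded below, that each $M[j]$ be finitely generated over $\cO$, and that $\gg$ act locally finitely. Let $T$ be the zero mode of the Sugawara field for this action. Since $\cO$ is complete, $M=\bigoplus_{h\in\C}M^{(h)}$, where $T-h$ is topologically nilpotent on each weight space of $M^{(h)}$. The functors $M\mapsto M^{(h)}$ are exact and commute with reduction modulo $\tau$.

\begin{lemma}\label{exact} We have $M^{\gg[z]}=M^{(0)}$. If $\tau M=0$, the graded dimension of $M^{\gg[z]}$ is the multiplicity of the trivial character in $\ch M/U$.\end{lemma}

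\begin{proof} The $i$th mode of a current maps $M^{(h)}$ to $M^{(h-i)}$. Suppose $M^{(h)}\neq0$. Applying positive modes to a nonzero vector of $(M/\tau M)^{(h)}$, we eventually reach a nonzero vector killed by all of them. On such vectors $T$ is a multiple of the Casimir operator. Hence
$$h=\frac{(\mu,\mu+2\rho)}{2(\kappa_0+1)}+i$$
for some dominant $\mu$ and some integer $i\geq0$. By the assumption on $\kappa_0$, $h$ is not a negative integer. So the positive modes kill $M^{(0)}$, and $T$ acts on it as the Casimir operator divided by $2(\kappa+1)$. This forces $\gg$ to act trivially on $M^{(0)}$. Conversely, $T$ kills $M^{\gg[z]}$.

Now let $\tau M=0$. By exactness, the graded dimension of $M^{\gg[z]}$ is additive in $M$. In a bounded range of weights it depends only on the composition factors, and so it is a linear function of $\ch M$. It is therefore enough to check the formula on Weyl modules, whose characters are $q^jX_\mu U$. On such a module the eigenvalues of $T$ are the numbers displayed above, with $i$ the depth. The eigenvalue $0$ occurs only for $\mu=0$ and $i=0$, as required. \end{proof}

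\begin{lemma}\label{sum} We have $\bar\cA_{n,\kappa_0}\cong\cW^\ell(\gg_n)$ with $\psi=\kappa_0/(\kappa_0+1)$, and
$$\sum_{w\geq0}\delta_w(\cA_{n,\kappa_0})\,q^w=\sum_{(r,m,\alpha)}q^{rm}B(X_{r\alpha}),$$
where the sum runs over the solutions of (\ref{kk}).\end{lemma}

\begin{proof} Let $M=V^k(\gg)\otimes L_1(\gg)$ over $\cO$. By Lemma \ref{exact}, $\cA_{n,\kappa_0}=M^{(0)}$ is a direct summand whose formation commutes with reduction modulo $\tau$. So the first claim is Theorem \ref{acl}.

The form on $L_1(\gg)$ is nondegenerate. We therefore have an exact sequence
$$0\ra M\ra M^*\ra Q\otimes L_1(\gg)\ra0,$$
with $Q$ as in Theorem \ref{gk}. The operator $T$ is self-adjoint, so $(M^*)^{(0)}$ is the graded dual of $M^{(0)}$. The form of $M$ restricts to the invariant form of the coset. Thus $\delta_w(\cA_{n,\kappa_0})$ is the dimension over $\C$ of $(Q\otimes L_1(\gg))^{(0)}[w]$. Apply Lemma \ref{exact} to the quotients of the $\tau$-adic filtration of $Q\otimes L_1(\gg)$, and use Theorem \ref{gk}. \end{proof}

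We now evaluate this sum for large $n$. Partitions will be written in Frobenius notation. Let $p\geq1$ and $t\geq0$. In case A, define
\begin{equation}\label{FA}
F_{p,t}=\sum_{r\geq1}\ \sum_{\substack{1\leq a,b\leq r\\a+b=r+t+1}}(-1)^{a+b}\,q^{rp}\,f_{(r-a|a-1)}\,f_{(r-b|b-1)}.
\end{equation}
In case E, define
\begin{equation}\label{FE}
F_{p,t}=\Theta_{p,t}+\sum_{r\geq2}\ \sum_{\substack{1\leq a<b\leq r\\a+b=r+t+1}}(-1)^{a+b-1}\,q^{rp}\,f_{(r-a,\,r-b\,|\,b-1,\,a-1)}.
\end{equation}
Here $\Theta_{p,t}=0$ unless $p$ and $t$ are both odd. In that case, writing $t=2j-1$,
\begin{equation}\label{theta}
\Theta_{p,t}=\sum_{s\geq j}(-1)^{s+j}\,q^{sp}\,f_{(s-j|s+j-1)}.
\end{equation}
In both cases, let $m_{p,t}(w)$ be the coefficient of $q^w$ in $\chi F_{p,t}$.

\begin{lemma}\label{stable} For each $w$ there is a finite set $\cL_w$ of lattice lines such that the following holds for all large $n$. Let $x\in\Lambda_n$ be a point with coordinate $\kappa_0\notin\Q_{\leq0}$.
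\begin{enumerate}[(a)]
\item If $x$ lies on no line of $\cL_w$, then $\delta_w(\cA_{n,\kappa_0})=0$.
\item If $x$ lies on $\ell_{p,t}$ with $p\geq1$ and $t\geq0$, and on no other line of $\cL_w$, then $\delta_w(\cA_{n,\kappa_0})=m_{p,t}(w)$.
\end{enumerate}
\end{lemma}

\begin{proof} The point $x$ lies on $\ell_{p,t}$ exactly when $\bar n=p\kappa_0+t$. In Lemma \ref{sum}, only terms with $rm\leq w$ and $\rho+r\alpha$ regular can contribute to $\delta_w$. By (\ref{kk}),
$$|\rho+r\alpha|^2-|\rho|^2=2rm\kappa_0\neq0,$$
so $\rho+r\alpha$ is not conjugate to $\rho$. We list the remaining terms.

In case A, represent $\rho$ by $(n-1,\dots,1,0)$. Adding $r\alpha$ raises one entry by $r$ and lowers another by $r$. The entries must remain distinct. If both new entries lie in $[0,n-1]$, we get a permutation of $\rho$, which is excluded. If just one of them does, it must take the value vacated by the other. The two old entries then differ by $r$ and are interchanged, which is a contradiction. So both new entries leave the interval, and
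$$\alpha=e_a-e_{n+1-b},\qquad1\leq a,b\leq r.$$
Sorting the entries gives $X_{r\alpha}=(-1)^{a+b}[(r-a|a-1);(r-b|b-1)]$. Since $(\rho,\alpha)=n+1-a-b$, condition (\ref{kk}) says that $x\in\ell_{p,t}$ with $p=m$ and $t=a+b-r-1$. By Lemma \ref{fermion}, these terms give (\ref{FA}).

In case E, $\rho_i=n/2-i$ for $1\leq i\leq n/2$. Regularity means that the absolute values of the entries are distinct. Call an entry of $\rho+r\alpha$ {\it large} if its absolute value is at least $n/2$. As $n$ is large compared with $r$, a large entry has the form $\rho_a+r$ with $a\leq r$. If no entry is large, we get a conjugate of $\rho$. If exactly one entry $\rho_a+r$ is large, the other altered entry $\rho_b\pm r$ must have absolute value $\rho_a$ or $\rho_b$. The first possibility forces $\rho_b+r=\rho_a$, and the second forces $\rho_b-r=-\rho_b$. There are therefore three families.

\begin{enumerate}[(I)]
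\item Two entries are large, so $\alpha=e_a+e_b$ with $1\leq a<b\leq r$. Then
$$X_{r\alpha}=(-1)^{a+b-1}[(r-a,r-b\,|\,b-1,a-1)].$$
Since $(\rho,\alpha)=n-a-b$, we have $p=m$ and $t=a+b-r-1$.

\item We have $\alpha=e_a+e_{a+r}$ with $1\leq a\leq r$. Put $s=r$ and $j=a$. Exchanging the two altered entries and then moving the large one to the front gives
$$X_{r\alpha}=(-1)^{s+j}[(s-j|s+j-1)].$$
Condition (\ref{kk}) reads $m\kappa_0=n-2j$. So $p=m$, $t=2j-1$, and $rm=sp$.

\item We have $r=2s$ and $\alpha=e_a-e_b$, where $\rho_b=s$ and $1\leq a\leq2s$. Put $j=a-s$. Changing the signs of the $b$th entry and of the zero entry is a Weyl group element of sign $+1$. Hence
$$X_{r\alpha}=(-1)^{s+j-1}[(s-j|s+j-1)].$$
Condition (\ref{kk}) reads $2m\kappa_0=n-2j$. So $p=2m$, $t=2j-1$, and again $rm=sp$.
\end{enumerate}

For $t\geq0$, families (II) and (III) occur only when $t$ is odd, and both then run over $s\geq j\geq1$. If $p$ is even they cancel. If $p$ is odd only (II) occurs, and it gives (\ref{theta}). Together with (I) and Lemma \ref{fermion}, this gives (\ref{FE}).

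In both cases every contributing term belongs to a line $\ell_{p,t}$ with $1\leq p\leq2w$ and $|t|\leq2w$. Take $\cL_w$ to be the set of these lines. \end{proof}

Define
\begin{equation}\label{first}
w_{p,t}=\begin{cases}(p+1)(t+1)&\text{in case A},\\
\frac12(p+1)(t+1)&\text{in case E, if $p$ and $t$ are both odd},\\
(p+2)(t+2)&\text{in case E, otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{leading} We have $m_{p,t}(w)=0$ for $w<w_{p,t}$, and $m_{p,t}(w_{p,t})=1$.\end{lemma}

\begin{proof} The series $f_\mu$ begins in degree $\frac12\sum\mu_i^2$, which is at least $|\mu|/2$, with equality for a single column. In (\ref{FA}) we have $r\geq t+1$, and each term begins in degree at least $r(p+1)$. The unique lowest term has $a=b=r=t+1$. In (\ref{theta}) the unique lowest term has $s=j$, and begins in degree $j(p+1)$.

In the double sum of (\ref{FE}) we have $a\geq t+1$ and $r\geq t+2$. The second column of the partition has length $a+1\geq t+2$. So each term begins in degree at least $rp+2(t+2)$. The unique lowest term has $r=b=t+2$, and begins in degree $(p+2)(t+2)$. All these lowest terms have sign $+1$, and $\chi$ has constant term $1$. \end{proof}

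\section{The truncation curves of $\cW(c,\lambda)$ and $\cW^{\rm ev}(c,\lambda)$}

The function $c$ is a ratio of two cubics, each a union of three lines. These cubics meet in nine distinct points, and hence transversally. The points form two orbits under $S_3$, represented by
$$x_0=(0:1:-1:0),\qquad x_1=(1:1:-1:0).$$
Let $\tilde P$ be the blowup of $P$ at the nine points, so that $c:\tilde P\ra\mathbb P^1$ is a morphism. Call an irreducible curve $\Gamma$ in $P$ or $\tilde P$ {\it regular} if $\Phi$ is defined at its general point and $\beta\eta$ does not vanish identically on its image. It is enough to study $D_w$ for $w\geq d$, since the lower determinants are constant multiples of powers of $c$.

\begin{lemma}\label{meet} Let $\Gamma\subset P$ be an irreducible curve on which $u\eps_1\eps_2\eps_3$ is not identically zero. After a permutation of the $\eps_i$, there are distinct points $y_n\in\Gamma\cap\Lambda_n$, for infinitely many $n$, with $\eps_3\neq0$ and $\kappa(y_n)\notin(-\infty,0]$.\end{lemma}

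\begin{proof} The functions $v_i=\eps_i/u$ on the normalization of $\Gamma$ are nonzero and not all constant. So one of them has a zero, at a point $y$. Permute the indices so that $v_3$ vanishes to the highest order at $y$. In case of a tie, choose it to have the leading coefficient of smallest absolute value.

Both $\kappa=v_1/v_3$ and $-1-\kappa=v_2/v_3$ then have absolute value at least $1$ at $y$, or a pole there. Thus $\kappa(y)\notin[-1,0]$. Since $v_3$ is an open map, it takes the value $1/\bar n$ at a point $y_n$ near $y$ for all large $n$, and $\kappa(y_n)\notin[-1,0]$. The transposition of $\eps_1$ and $\eps_2$ preserves $\Lambda_n$ and replaces $\kappa$ by $-1-\kappa$. For each $n$, at least one of these two values lies outside $(-\infty,0]$. One of the two choices works for infinitely many $n$. \end{proof}

\begin{thm}\label{plane} Let $\Gamma\subset P$ be a regular curve.
\begin{enumerate}[(a)]
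\item If $\Gamma$ is not a lattice line, no $D_w\circ\Phi$ vanishes identically on $\Gamma$.
\item If $\Gamma=\ell_{p,t}$ with $p\geq t\geq0$ and $p\geq2$, and $\Gamma$ is not the Virasoro line, then $D_w\circ\Phi$ vanishes along $\Gamma$ to order $m_{p,t}(w)$.
\end{enumerate}
\end{thm}

\begin{proof} In case (a), $\Gamma$ is not the lattice line $u=0$, and it is not a line $\eps_i=0$ because $c$ is finite on it. Since $\Phi$ is $S_3$-invariant, we may take points $y_n$ as in Lemma \ref{meet}. In case (b), let $y_n=\Gamma\cap\Lambda_n$. Then $\kappa(y_n)=(\bar n-t)/p$ is positive for large $n$.

Discard finitely many $n$. We may then assume that $\Phi$ is defined at $y_n$, that $\beta\eta\neq0$ at $\Phi(y_n)$, and that $y_n$ lies on no line of $\cL_w\cup\cL_d$ other than $\Gamma$. Put $\kappa_0=\kappa(y_n)$ and $\cA=\cA_{n,\kappa_0}$. Let $\phi$ be the expansion of $\Phi|_{\Lambda_n}$ at $y_n$.

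We check the hypotheses of Lemma \ref{compare}. The homomorphism is provided by Theorem \ref{known}(2). Conditions (i) and (ii) follow from Lemmas \ref{sum} and \ref{generation}. Condition (iii) follows from Lemma \ref{stable}; in case (b) we also use Lemma \ref{leading} and the inequality $w_{p,t}>d$. Thus the restriction of $D_w\circ\Phi$ to $\Lambda_n$ vanishes at $y_n$ to order $\delta_w(\cA)$.

By Lemma \ref{stable}, this order is $0$ in case (a), which proves that case. In case (b) it is $m_{p,t}(w)$. In particular, $D_w\circ\Phi$ is not the zero function. For large $n$, $y_n$ lies on no component of its divisor other than $\Gamma$. As $\Lambda_n$ is transversal to $\Gamma$, the order along $\Gamma$ is $m_{p,t}(w)$. \end{proof}

It remains to treat the exceptional curves. These parametrize the free field orbifolds.

\begin{lemma}\label{exceptional} If an exceptional curve $\Gamma$ of $\tilde P\ra P$ is regular, no $D_w\circ\Phi$ vanishes identically on it.\end{lemma}

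\begin{proof} By symmetry, we may assume that $\Gamma$ lies over $x_0$ or $x_1$. The lines $\Lambda_n$ pass through $x_0$ and the lines $\Lambda'_n$ pass through $x_1$, in both cases at $\kappa=\infty$. The strict transforms of the lines through the relevant point meet $\Gamma$ in distinct points $y_n$. For large $n$, $\Phi$ is defined at $y_n$ and $\beta\eta\neq0$ at its image. By Lemma \ref{compare}, it suffices to extend the algebra attached to the line to an algebra $\cA$ over $\cO$ at $\kappa=\infty$, satisfying (i) and (ii), with $\delta_d(\cA)=\delta_w(\cA)=0$.

Over $x_0$, take $\cA=\cW^\ell(\gg_n)$ with $\psi=1+\tau$. It has the required properties by Lemma \ref{generation}.

Over $x_1$, we use the large level limit of \cite{LI}\cite{CLI}. Put $k=\tau^{-2}$, and let $M$ be the $\cO$-form of $V^k(\gg_{n+1})$ generated by $\tau$ times the currents. Then $\bar M=\cH(\gk_n)\otimes\cH(\gp_n)$. The Sugawara field of $\gk_n$ lies in $M$, and reduces to the conformal vector of $\cH(\gk_n)$. Its zero mode $T$ therefore has nonnegative integer eigenvalues on $\bar M$.

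Decompose $M=\bigoplus_hM^{(h)}$ under $T$ as before. The positive modes of $\gk_n$ kill $M^{(0)}$, since $M^{(h)}=0$ for $h<0$. Conversely, $T$ kills $M^{\gk_n[z]}$. So $\cA=(M^{(0)})^{K_n}$ is an $\cO$-form of the algebra in Theorem \ref{known}(3), and $\bar\cA=\cH(\gp_n)^{K_n}$. It has the required properties by Lemma \ref{boson}. \end{proof}

We can now classify the truncation curves.

\begin{thm}\label{main} Let $\cW$ be $\cW(c,\lambda)$ or $\cW^{\rm ev}(c,\lambda)$, and let $Z\subset\C^2$ be an irreducible curve on which $c$ is nonconstant.
\begin{enumerate}[(1)]
\item If $\eta$ vanishes on $Z$, the simple quotient of $\cW$ along $Z$ is the Virasoro algebra.
\item Otherwise, $Z$ is a truncation curve if and only if $Z=Z_{p,t}$ for some $p\geq t\geq0$ with $p\geq2$.
\item For a truncation curve as in (2), the order of vanishing of $D_w$ along $Z$ is given by
$$\sum_{w\geq0}\operatorname{ord}_Z(D_w)\,q^w=\chi(q)F_{p,t}(q).$$
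The maximal ideal along $Z$ begins in weight $w_{p,t}$, where it is one-dimensional.
\end{enumerate}
In particular, the simple quotient along any truncation curve with nonconstant central charge is a $Y$-algebra.
\end{thm}

\begin{proof} The field $W$ is orthogonal to the Virasoro part of $\cW[d]$. If $\eta$ vanishes on $Z$, then $W$ lies in the radical, so the simple quotient is generated by $L$. This proves (1). Assume from now on that $\eta$ does not vanish identically on $Z$. Neither does $\beta$, since $c$ is nonconstant.

Suppose that $D_w$ vanishes on $Z$. The generic fiber of $c:\tilde P\ra\mathbb P^1$ is a regular projective curve over $\C(c)$. Since $\Phi$ is dominant, $\lambda$ defines a finite surjective map from this curve to the projective line over $\C(c)$. The curve $Z$ gives a closed point of that line. The closure of a point above it is an irreducible curve $\Gamma\subset\tilde P$ such that $\Phi$ is defined at the general point of $\Gamma$ and $\Phi(\Gamma)$ is dense in $Z$.

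The curve $\Gamma$ is regular, and $D_w\circ\Phi$ vanishes on it. By Lemma \ref{exceptional} it is not exceptional. By Theorem \ref{plane}(a) it is the strict transform of a lattice line. Since $c$ is nonconstant on it, it is conjugate to some $\ell_{p,t}$ with $p\geq t\geq0$ and $p\geq2$. Hence $Z=Z_{p,t}$.

Conversely, let $Z=Z_{p,t}$. Then $\ell_{p,t}$ is regular. It is not the Virasoro line, because $W$ survives in the simple quotient. Let $e\geq1$ be the ramification index of $\Phi$ along $\ell_{p,t}$. Theorem \ref{plane}(b) gives
$$e\cdot\operatorname{ord}_Z(D_w)=m_{p,t}(w)$$
for all $w$. Taking $w=w_{p,t}$ and using Lemma \ref{leading}, we find that $e=1$ and that $D_{w_{p,t}}$ has a simple zero along $Z$. The corank of a matrix over a discrete valuation ring, reduced modulo the maximal ideal, is at most the order of its determinant. This proves (2) and (3). The last statement follows from Theorem \ref{known}(1). \end{proof}

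\begin{cor} Every simple, strongly finitely generated quotient of $\cW$ along a curve with nonconstant central charge is a $Y$-algebra.\end{cor}

\begin{proof} The weight spaces of such a quotient have dimension at most $e^{C\sqrt j}$ in weight $j$, for some constant $C$. The coefficients of $\chi$ admit no such bound, because $S$ is infinite. So the quotient is proper, and Theorem \ref{main} applies. \end{proof}

Our results also apply to individual points of the parameter plane.

\begin{cor} There is a finite set $\Sigma\subset\C$ with the following property. For $c_0\notin\Sigma$, the specialization of $\cW$ at $(c_0,\lambda_0)$ is simple if and only if $\eta(c_0,\lambda_0)\neq0$ and the point lies on none of the curves $Z_{p,t}$. In case A one may take $\Sigma=\{0,-2\}$.\end{cor}

\begin{proof} The conditions are necessary by Theorem \ref{main}. The image of $\Phi$ contains a dense open subset of $\C^2$. So for all but finitely many $c_0$, the line $c=c_0$ is the closure of the image of a regular curve $\Gamma\subset P$. Excluding three more values of $c_0$, we may assume that $\Gamma$ is not a lattice line. By Theorem \ref{plane}(a), no $D_w$ vanishes identically on the line $c=c_0$. Any zero of $D_w$ on this line therefore lies on a component of $\{D_w=0\}$ on which $c$ is nonconstant, and Theorem \ref{main} applies to that component.

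In case A, put $u=1$, and let $e_2,e_3$ be the elementary symmetric functions of the $\eps_i$. By (\ref{cc}) and (\ref{lam}),
$$c=\frac{1+e_2}{e_3}-1,\qquad\frac1\lambda=4c-4-\frac3{e_3}.$$
For every $c_0$, these equations can be solved for $e_2$ and $e_3$ when $\lambda$ is general. So we may choose $\Gamma$ different from the line $u=0$. It is regular if $c_0\neq0$, and it is not a lattice line if moreover $c_0\neq-2$. \end{proof}

\section{Appendix}

We record some examples and checks, which are not used in the proofs. By (\ref{first}), the curves with nonconstant central charge whose ideals begin in low weight have the following labels $(p,t)$.
$$\begin{array}{c|l}
w&\text{case A}\\ \hline
4&(3,0)\\
5&(4,0)\\
6&(5,0),\ (2,1)\\
7&(6,0)\\
8&(7,0),\ (3,1)
\end{array}
\qquad\qquad
\begin{array}{c|l}
w&\text{case E}\\ \hline
4&(3,1)\\
6&(5,1)\\
8&(7,1),\ (3,3),\ (2,0)\\
10&(9,1),\ (3,0)\\
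12&(11,1),\ (5,3),\ (4,0),\ (2,1)
\end{array}$$
The two entries of weight $6$ in case A are $\cW^\ell(\mathfrak{sl}_5)$ and the parafermion algebra of $\mathfrak{sl}_2$. The three entries of weight $8$ in case E account for the solutions of type $\cW(2,4,6)$ found in \cite{KW}, with types $B_3$ and $C_3$ lying on the single curve $Z_{7,1}$.

In case E, the line $\Lambda'_n$ is conjugate to $\ell_{n,n-1}$, and $w_{n,n-1}=n^2+3n+2$. This is the weight of the first determinantal relation in $\cH(n)^{O(n)}$ \cite{LI}.

Finally, $\ell_{p,t}$ and $\ell_{t,p}$ are conjugate, although the formulas for $F_{p,t}$ are not visibly symmetric. This gives a test of the signs. In case E, modulo $q^{11}$,
\begin{align*}
F_{3,1}&\equiv\frac{q^4}{(1-q)(1-q^2)}-\frac{q^9}{(1-q)^2(1-q^2)(1-q^4)},\\
F_{1,3}&\equiv\frac{q^4}{\prod_{i=1}^4(1-q^i)}-\frac{q^7}{(1-q)(1-q^6)\prod_{i=1}^4(1-q^i)}.
\end{align*}
Both expand to $q^4+q^5+2q^6+2q^7+3q^8+2q^9+2q^{10}$.

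\begin{thebibliography}{FKRW}

\bibitem[A]{A} T. Arakawa, \textit{Introduction to W-algebras and their representation theory}, in Perspectives in Lie Theory, Springer INdAM Ser. 19 (2017), 179--250.

\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig, and A. Linshaw, \textit{W-algebras as coset vertex algebras}, Invent. Math. 218 (2019), 145--195.

\bibitem[CGKV]{CGKV} C. Candu, M. Gaberdiel, M. Kelm, and C. Vollenweider, \textit{Even spin minimal model holography}, JHEP 01 (2013), 185.

\bibitem[CKL]{CKL} T. Creutzig, V. Kovalchuk, and A. Linshaw, \textit{Building blocks for W-algebras of classical types}, arXiv:2409.03465.

\bibitem[CLI]{CLI} T. Creutzig and A. Linshaw, \textit{Cosets of affine vertex algebras inside larger structures}, J. Algebra 517 (2019), 396--438.

\bibitem[CLII]{CLII} T. Creutzig and A. Linshaw, \textit{Trialities of W-algebras}, Camb. J. Math. 10 (2022), 69--194.

\bibitem[CLIII]{CLIII} T. Creutzig and A. Linshaw, \textit{Trialities of orthosymplectic W-algebras}, Adv. Math. 409 (2022), 108678.

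\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa, and E. Mukhin, \textit{Quantum toroidal $\mathfrak{gl}_1$-algebra: plane partitions}, Kyoto J. Math. 52 (2012), 621--659.

\bibitem[FBZ]{FBZ} E. Frenkel and D. Ben-Zvi, \textit{Vertex Algebras and Algebraic Curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul, and W. Wang, \textit{$\cW_{1+\infty}$ and $\cW(\mathfrak{gl}_N)$ with central charge $N$}, Comm. Math. Phys. 170 (1995), 337--357.

\bibitem[GG]{GG} M. Gaberdiel and R. Gopakumar, \textit{Triality in minimal model holography}, JHEP 07 (2012), 127.

\bibitem[GR]{GR} D. Gaiotto and M. Rap\v{c}\'ak, \textit{Vertex algebras at the corner}, JHEP 01 (2019), 160.

\bibitem[GK]{GK} M. Gorelik and V. Kac, \textit{On simplicity of vacuum modules}, Adv. Math. 211 (2007), 621--677.

\bibitem[H]{H} R. Howe, \textit{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. 8 (1995), 1--182.

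\bibitem[KR]{KR} V. Kac and A. Raina, \textit{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem[KL]{KL} S. Kanade and A. Linshaw, \textit{Universal two-parameter even spin $\cW_\infty$-algebra}, Adv. Math. 355 (2019), 106774.

\bibitem[KW]{KW} H. Kausch and G. Watts, \textit{A study of W-algebras using Jacobi identities}, Nucl. Phys. B 354 (1991), 740--768.

\bibitem[Li]{Li} H. Li, \textit{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994), 279--297.

\bibitem[LI]{LI} A. Linshaw, \textit{Invariant theory and the Heisenberg vertex algebra}, Int. Math. Res. Not. (2012), no. 17, 4014--4050.

\bibitem[LII]{LII} A. Linshaw, \textit{Universal two-parameter $\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\dots,N)$}, Compos. Math. 157 (2021), 12--82.

\bibitem[M]{M} I. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

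\bibitem[PI]{PI} T. Proch\'azka, \textit{Exploring $\cW_\infty$ in the quadratic basis}, JHEP 09 (2015), 116.

\bibitem[PII]{PII} T. Proch\'azka, \textit{$\cW$-symmetry, topological vertex and affine Yangian}, JHEP 10 (2016), 077.

\bibitem[PIII]{PIII} T. Proch\'azka, \textit{On even spin $\cW_\infty$}, JHEP 06 (2020), 057.

\bibitem[W]{W} H. Weyl, \textit{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
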